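\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\NSE}{\mathcal{NSE}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\numberwithin{equation}{section}

\begin{document}

\title[On the Dirichlet problem for not strongly elliptic equations]
{On the Dirichlet problem for not strongly elliptic equations in the plane:
a short proof of non-regularity of $C^{1,\alpha}$-domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bagapsh, Fedorovskiy and Mazalov proved that a Jordan domain with
$C^{1,\alpha}$-smooth boundary, $0<\alpha<1$, is never regular for the
Dirichlet problem for a second-order homogeneous elliptic equation with
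constant complex coefficients which is not strongly elliptic. We give a short
proof of this theorem, based on one application of Green's formula with a
rational test function. The proof also provides an explicit boundary function
for which the problem has no solution, namely $|z-\zeta|^\alpha$, where
$\zeta$ is any boundary point.
\end{abstract}

\maketitle

\section{Introduction and description of the result}
\label{s:intro}

In the plane of the variable $z=x+iy$ consider the operator
\begin{equation}\label{eq-op}
\mathcal L=c_{11}\partial_x^2+2c_{12}\partial_x\partial_y+c_{22}\partial_y^2,
\qquad c_{11},c_{12},c_{22}\in\mathbb C.
\end{equation}
We assume it to be elliptic, so that $c_{11}\neq0$ and neither of the roots
$\lambda_1,\lambda_2$ of the polynomial
$c_{11}\lambda^2+2c_{12}\lambda+c_{22}$ is real. For an open set $U$ we write
$\mathcal O(U,\mathcal L)$ for the space of complex-valued solutions
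$f\in C^2(U)$ of the equation
\begin{equation}\label{eq-eq}
\mathcal Lf=0.
\end{equation}

The operator $\mathcal L$ is \emph{strongly elliptic} if the real axis
separates $\lambda_1$ from $\lambda_2$, as it does for the Laplacian. The
remaining elliptic operators form the class $\NSE$. Its model members are
$$
\mathcal L_\tau=\overline\partial(\overline\partial+\tau\partial),
\qquad 0\leqslant\tau<1,
$$
where $\overline\partial=\frac12(\partial_x+i\partial_y)$ and
$\partial=\frac12(\partial_x-i\partial_y)$. For $\tau=0$ this is the Bitsadze
operator $\overline\partial{}^2$, whose solutions are called bianalytic
functions.

\begin{definition}
For a bounded domain $G\subset\mathbb C$ put
$$
\mathcal K(G,\mathcal L)=\{f|_{\partial G}\colon
f\in C(\overline G)\cap\mathcal O(G,\mathcal L)\}.
$$
We say that $G$ is $\mathcal L$-regular if
$\mathcal K(G,\mathcal L)=C(\partial G)$.
\end{definition}

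Verchota and Vogel \cite{VV} showed that Lipschitz domains with piecewise
$C^1$-smooth boundary are $\mathcal L$-regular for all strongly elliptic
$\mathcal L$. For $\mathcal L\in\NSE$, on the contrary, smoothness of the
boundary is an obstacle to regularity. One analytic arc in the boundary of a
Jordan domain already rules it out; see \cite{CPF}, Proposition~5.2, for
$\overline\partial{}^2$, and \cite{Zai}, Proposition~1, for the general case.
Mazalov \cite{Maz} obtained the following results for bianalytic functions.

\begin{atheorem}\label{thm-maz}
A Jordan domain with rectifiable boundary is not
$\overline\partial{}^2$-regular if a conformal map $\varphi$ of the unit disk
onto it has area integrable second derivative. However, some Jordan domain
with Lipschitz boundary is $\overline\partial{}^2$-regular.
\end{atheorem}

Our subject is the main theorem of Bagapsh, Fedorovskiy and Mazalov
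\cite{BFM}, Theorem~1; see also their papers \cite{BMF22} and \cite{BFM24}.

\begin{atheorem}\label{thm-bfm}
If $\mathcal L\in\NSE$ and $0<\alpha<1$, then no Jordan domain $G$ with
boundary of class $C^{1,\alpha}$ is $\mathcal L$-regular.
\end{atheorem}

In \cite{BFM} this is stated for the operators $\mathcal L_\tau$, to which the
general case is reduced, and it is shown in addition that
$\mathcal K(G,\mathcal L_\tau)$ is of the first Baire category in
$C(\partial G)$. The case $\tau=0$ is taken there from \cite{Maz}. For
$\tau>0$ a solution is written as $g(z)+h(z-\tau\overline z)$ with holomorphic
$g$ and $h$, and the derivatives of $h$ of all orders are estimated near the
boundary, with control of the growth of the constants. The problem is moved
to the disk by means of the Kellogg--Warschawski theorem. Repeated integration
by parts then produces a series, which converges because $2\tau/(1+\tau)<1$.
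The argument also uses uniform approximation by solutions defined near
$\overline G$. (This description refers to \cite{BFM}; the texts of
\cite{BMF22} and \cite{BFM24} were not available to us.)

We prove Theorem~\ref{thm-bfm}, together with the category statement, using
only the divergence theorem in a rectangle and dominated convergence. None of
the tools just listed is needed, no derivative of the solution is estimated,
and all $\mathcal L\in\NSE$ are treated at once. The conclusion is also more
precise. Theorem~\ref{thm-main} below says that \emph{if $\partial G$ is
$C^{1,\alpha}$-smooth near one point $\zeta$, then the Dirichlet problem with
boundary function $|z-\zeta|^\alpha$ has no solution}.

The idea is as follows. For $\mathcal L\in\NSE$ the equation \eqref{eq-eq} has
rational solutions in a half-plane which vanish on its boundary and are
concentrated at an arbitrarily small scale $\eps$. Moved to $G$, they still
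vanish on the boundary and almost solve the equation. Green's formula then
shows that their normal derivatives almost annihilate
$\mathcal K(G,\mathcal L)$.

Several ingredients are borrowed. The plan of finding, by Green's formula,
functionals that are small on solutions comes from \cite{Maz} and \cite{BFM};
we change the functionals and the way they are estimated. Nontrivial solutions
with zero boundary values go back to Bitsadze \cite{Bit}, and in a half-plane
they express the well-known failure of the Lopatinskii condition. Deriving
conditions on boundary values from solutions of the adjoint equation is
classical; see \cite{Bur} for a general account. Finally, we flatten the
boundary by a version of the Ne\v cas--Kenig--Stein change of variables, see
\cite{KP} and the introduction of \cite{DFM}.

Section~\ref{s:aux} contains two elementary lemmas, the statement of
Theorem~\ref{thm-main}, and its deduction from one estimate. That estimate is
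Theorem~\ref{thm-est}, proved in Section~\ref{s:proof}.
Section~\ref{s:compl}, which is not needed for Theorem~\ref{thm-bfm}, extends
non-regularity to Dini-smooth boundaries and discusses the exponent $\alpha$.

We identify $x+iy$ with $(x,y)$, and write $\|f\|_X=\sup_X|f|$. The symbol
$\nabla^j$ denotes the collection of partial derivatives of order $j$ in $x$
and $y$. The letter $C$ denotes positive constants that may change from line to
line and do not depend on $f$, on $\eps$, or on the point $(x,y)$.

\section{Background and auxiliary results}
\label{s:aux}

\subsection*{Choice of coordinates}

Let $0<\alpha<1$. We call $\zeta\in\partial G$ a \emph{$C^{1,\alpha}$-point} of
$G$ if, after a translation taking $\zeta$ to the origin and a rotation, $G$
coincides near the origin with a set $\{y>\gamma(x)\}$, where $\gamma$ is a
real $C^1$-function on a neighborhood of $0$ with
\begin{equation}\label{eq-gamma}
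\gamma(0)=\gamma'(0)=0,\qquad
|\gamma'(s)-\gamma'(t)|\leqslant C|s-t|^\alpha.
\end{equation}
A Jordan curve is of class $C^{1,\alpha}$ if it has a parametrization by the
circle with nonvanishing $\alpha$-H\"older derivative. By the inverse function
theorem, each point of such a curve is a $C^{1,\alpha}$-point of the domain
that it bounds.

Up to a nonzero constant factor, which we discard,
\begin{equation}\label{eq-factor}
\mathcal L=(\partial_y-a\partial_x)(\partial_y-b\partial_x),
\qquad a=1/\lambda_1,\quad b=1/\lambda_2,
\end{equation}
and $\mathcal L\in\NSE$ means that $\Imag a$ and $\Imag b$ have the same sign.
For instance, $a=i$ and $b=i(1+\tau)/(1-\tau)$ for $\mathcal L_\tau$. Rotating
the axes through an angle $\theta$ turns $\partial_y-a\partial_x$ into a
nonzero multiple of $\partial_y-a'\partial_x$, where
$$
a'=\frac{a\cos\theta-\sin\theta}{a\sin\theta+\cos\theta},\qquad
\Imag a'=\frac{\Imag a}{|a\sin\theta+\cos\theta|^2}.
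$$
Thus rotations preserve the class $\NSE$. The reflection $x\mapsto-x$
replaces $a,b$ with $-a,-b$ and preserves \eqref{eq-gamma}.

Given $\mathcal L\in\NSE$ and a $C^{1,\alpha}$-point $\zeta$ of a bounded
domain $G$, we may therefore assume, in this section and the next, that
$\zeta=0$, that $G$ is given near $0$ by $y>\gamma(x)$ with $\gamma$ as in
\eqref{eq-gamma}, and that \eqref{eq-factor} holds with
\begin{equation}\label{eq-ab}
\Imag a>0,\qquad \Imag b>0.
\end{equation}
We write $\mathcal Lf=\Div(A_0\nabla f)$, where $A_0$ is the symmetric matrix
with entries $c_{11}$, $c_{12}$ and $c_{22}=1$.

\subsection*{Solutions of \eqref{eq-eq} vanishing on a line}

For $\eps>0$ put
$$
k_\eps(x,y)=\frac{\eps}{(x+ay+i\eps)(x+by+i\eps)},\qquad
v_\eps(x,y)=y\,k_\eps(x,y).
$$
The assumption $\mathcal L\in\NSE$ enters the proof only through the following
lemma.

\begin{lemma}\label{lem-kernel}
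The functions $k_\eps$ and $v_\eps$ are smooth in the closed half-plane
$\{y\geqslant0\}$. In this half-plane $\mathcal Lv_\eps=0$ and
\begin{equation}\label{eq-v}
|\nabla^jv_\eps|\leqslant C\eps\,(|x|+y+\eps)^{-1-j},\qquad j=0,1,2.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq-ab} the denominator of $k_\eps$ has no zeros on the compact set
of triples $(x,y,\eps)$ with $y\geqslant0$, $\eps\geqslant0$ and
$|x|+y+\eps=1$. The denominator is homogeneous in $(x,y,\eps)$, and
$\eps^{-1}\nabla^jv_\eps$ is homogeneous of degree $-1-j$. This gives the
smoothness and \eqref{eq-v}. If $a\neq b$, then
$$
v_\eps=\frac{\eps}{b-a}\Big(\frac1{x+ay+i\eps}-\frac1{x+by+i\eps}\Big),
$$
and each fraction is annihilated by one of the factors in \eqref{eq-factor}.
Letting $b\to a$ we get $\mathcal Lv_\eps=0$ for $a=b$ as well.
\end{proof}

\subsection*{Flattening of the boundary}

Let $Q=[-r,r]\times[0,r]$ and $Q_+=[-r,r]\times(0,r]$, where $r>0$ is small.
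On $Q$ define
$$
S(x,y)=\int_0^1\gamma(x+sy)\,ds,\qquad
\varPhi(x,y)=\big(x,\;y+S(x,y)\big).
$$
The map $\varPhi$ is continuous, and
$\varPhi(x,0)=x+i\gamma(x)\in\partial G$.

\begin{lemma}\label{lem-flat}
If $r$ is small enough, then $\varPhi$ is a $C^2$-map of $Q_+$ into $G$, and
there is a symmetric matrix function $A=(A_{jk})\in C(Q)\cap C^1(Q_+)$ such
that
\begin{equation}\label{eq-A}
|A-A_0|\leqslant C(|x|+y)^\alpha,\qquad |\nabla A|\leqslant Cy^{\alpha-1},
\end{equation}
and $\Div\big(A\nabla(f\circ\varPhi)\big)=0$ in $Q_+$ for all
$f\in\mathcal O(G,\mathcal L)$.
\end{lemma}

\begin{proof}
The functions
$$
S_x=\int_0^1\gamma'(x+sy)\,ds,\qquad 2S_y=\int_0^1\gamma'(x+sy)\,2s\,ds
$$
are continuous on $Q$, and both are averages of $\gamma'$ over $[x,x+y]$. The
identity $yS=\int_x^{x+y}\gamma(s)\,ds$ shows that $S\in C^2(Q_+)$.
Differentiating it twice we find
$$
yS_{xx}=\gamma'(x+y)-\gamma'(x),\quad
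yS_{xy}=\gamma'(x+y)-S_x,\quad
yS_{yy}=\gamma'(x+y)-2S_y.
$$
Each right-hand side is bounded in modulus by the oscillation of $\gamma'$ on
$[x,x+y]$. Hence \eqref{eq-gamma} gives
\begin{equation}\label{eq-S}
|\nabla S|\leqslant C(|x|+y)^\alpha,\qquad |\nabla^2S|\leqslant Cy^{\alpha-1}.
\end{equation}
For small $r$ the Jacobian $J=1+S_y$ of $\varPhi$ is at least $1/2$ on $Q$.
Then $y+S(x,y)>\gamma(x)$ for $y>0$, so that $\varPhi(Q_+)\subset G$. Put
$$
A=J^{-1}BA_0B^{\mathsf T},\qquad
B=\begin{pmatrix}J&0\\-S_x&1\end{pmatrix}.
$$
This matrix depends smoothly on $\nabla S$ and equals $A_0$ when $\nabla S=0$,
so \eqref{eq-A} follows from \eqref{eq-S}. Finally, let $(p,q)=A_0\nabla f$.
By the chain rule $A\nabla(f\circ\varPhi)=(Jp,\;q-S_xp)$, where $p$, $q$ and,
below, their derivatives are evaluated at $\varPhi(x,y)$. The divergence of
this field is
$$
S_{xy}p+J(p_x+S_xp_y)+Jq_y-S_{xy}p-S_xJp_y=J(p_x+q_y),
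$$
and $p_x+q_y=\mathcal Lf=0$.
\end{proof}

\subsection*{Main result and its reduction to one estimate}

The following statement contains Theorem~\ref{thm-bfm}.

\begin{theorem}\label{thm-main}
Let $\mathcal L\in\NSE$, let $0<\alpha<1$, and let $G$ be a bounded domain
having a $C^{1,\alpha}$-point $\zeta$.

\smallskip
1\textup)~For $0<\beta\leqslant\alpha$ the function
$\psi_\beta(z)=|z-\zeta|^\beta$ does not belong to $\mathcal K(G,\mathcal L)$.
In particular, $G$ is not $\mathcal L$-regular.

\smallskip
2\textup)~The set $\mathcal K(G,\mathcal L)$ is of the first category in
$C(\partial G)$.
\end{theorem}

\begin{proof}
Fix $r$ and $A$ as in Lemma~\ref{lem-flat}, and a function
$\chi\in C_0^\infty((-r,r)^2)$ equal to $1$ near the origin. The function
$w(x)=\chi(x,0)A_{22}(x,0)$ is continuous on $[-r,r]$, and $w(0)=1$. For
$0<\eps\leqslant1$ define a bounded linear functional on $C(\partial G)$ by
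\begin{equation}\label{eq-M}
M_\eps(\psi)=\int_{-r}^r\psi(x+i\gamma(x))\,
\frac{\eps\,w(x)}{(x+i\eps)^2}\,dx.
\end{equation}
In Section~\ref{s:proof} we show that every $\psi\in\mathcal K(G,\mathcal L)$
satisfies
\begin{equation}\label{eq-key}
\sup_{0<\eps\leqslant1}\eps^{-\alpha}|M_\eps(\psi)|<\infty,
\qquad\text{and}\qquad
\lim_{\eps\to0}\eps^{-\alpha}M_\eps(\psi)=0\quad\text{if }\psi(0)=0.
\end{equation}

Let us compare this with the behavior of $M_\eps(\psi_\beta)$. Replacing $x$
with $\eps x$ we get
$$
\eps^{-\beta}M_\eps(\psi_\beta)=
\int_{-r/\eps}^{r/\eps}\Big|x+i\frac{\gamma(\eps x)}{\eps}\Big|^\beta
\frac{w(\eps x)}{(x+i)^2}\,dx.
$$
The integrand is dominated by $C|x|^\beta/(x^2+1)$, which is integrable since
$\beta<1$, and $\gamma(\eps x)/\eps\to0$ as $\eps\to0$. Therefore
\begin{equation}\label{eq-limit}
\lim_{\eps\to0}\eps^{-\beta}M_\eps(\psi_\beta)
=\int_{\mathbb R}\frac{|x|^\beta\,dx}{(x+i)^2}
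=2\int_1^\infty(x^\beta-x^{-\beta})\frac{x^2-1}{(x^2+1)^2}\,dx>0.
\end{equation}
Here we used that the even part of $(x+i)^{-2}$ is $(x^2-1)/(x^2+1)^2$, and
made the substitution $x\mapsto1/x$ on $(0,1)$. As $\psi_\beta(0)=0$ and
$\beta\leqslant\alpha$, the function $\psi_\beta$ violates \eqref{eq-key}.
This proves~1).

By \eqref{eq-key} the set $\mathcal K(G,\mathcal L)$ is covered by the closed
sets
$$
E_N=\{\psi\in C(\partial G)\colon |M_\eps(\psi)|\leqslant N\eps^\alpha
\text{ for all }\eps\in(0,1]\},\qquad N=1,2,\ldots
$$
If $\psi\in E_N$ and $s\neq0$, then $\psi+s\psi_{\alpha/2}\notin E_N$ by
\eqref{eq-limit}. So each $E_N$ has empty interior, and 2) follows.
\end{proof}

\section{Theorem~\ref{thm-est} and its proof}
\label{s:proof}

We keep the assumptions and notation of Section~\ref{s:aux}. It remains to
establish \eqref{eq-key}, which we do in the following form.

\begin{theorem}\label{thm-est}
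Let $f\in C(\overline G)\cap\mathcal O(G,\mathcal L)$. Then
$|M_\eps(f)|\leqslant C\eps^\alpha\|f\|_{\overline G}$ for $0<\eps\leqslant1$.
If $f(0)=0$, then $M_\eps(f)=o(\eps^\alpha)$ as $\eps\to0$.
\end{theorem}

\begin{proof}
Put $F=f\circ\varPhi\in C(Q)\cap C^2(Q_+)$ and $u=\chi v_\eps$. We first check
Green's formula
\begin{equation}\label{eq-green}
M_\eps(f)=-\iint_{Q_+}F\,\Div(A\nabla u)\,dx\,dy.
\end{equation}
For $0<\delta<r$ let $u_\delta=(y-\delta)\chi k_\eps$. Since $A$ is symmetric
and $\Div(A\nabla F)=0$, in $Q_+$ we have
$$
\Div(FA\nabla u_\delta-u_\delta A\nabla F)=F\,\Div(A\nabla u_\delta).
$$
Integrate this over the rectangle $[-r,r]\times[\delta,r]$. The function
$u_\delta$ vanishes near its upper and lateral sides. On the lower side
$u_\delta=0$ and $\nabla u_\delta=(0,\chi k_\eps)$. Thus $\nabla F$ drops out
of the boundary integral, and
$$
\int_{-r}^r(FA_{22}\chi k_\eps)(x,\delta)\,dx=
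-\int_\delta^r\!\!\int_{-r}^rF\,\Div(A\nabla u_\delta)\,dx\,dy.
$$
Let $\delta\to0$ with $\eps$ fixed. The left-hand side tends to $M_\eps(f)$ by
continuity. On the right, $u_\delta\to u$ in $C^2(Q)$, so by \eqref{eq-A} the
integrands are dominated by a fixed multiple of the integrable function
$y^{\alpha-1}$. This proves \eqref{eq-green}.

Next we estimate
$$
\Div(A\nabla u)=\mathcal Lu+\Div\big((A-A_0)\nabla u\big).
$$
Put $\rho=|x|+y+\eps$, so that $y\leqslant\rho\leqslant2r+1$ on $Q$. By
\eqref{eq-v} and the product rule, $|\nabla u|\leqslant C\eps\rho^{-2}$ and
$|\nabla^2u|\leqslant C\eps\rho^{-3}$. In the fixed neighborhood of the origin
where $\chi=1$ we have $\mathcal Lu=\mathcal Lv_\eps=0$. Outside it $\rho$ is
bounded below, and so $|\mathcal Lu|\leqslant C\eps$. Together with
\eqref{eq-A} this yields
\begin{equation}\label{eq-error}
|\Div(A\nabla u)|\leqslant
C\eps\big(1+y^{\alpha-1}\rho^{-2}+\rho^{\alpha}\rho^{-3}\big)
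\leqslant C\eps\,y^{\alpha-1}\rho^{-2}.
\end{equation}

Insert \eqref{eq-error} into \eqref{eq-green} and replace $(x,y)$ with
$(\eps x,\eps y)$:
\begin{equation}\label{eq-final}
|M_\eps(f)|\leqslant C\eps^\alpha\iint_{\eps^{-1}Q_+}
|F(\eps x,\eps y)|\,\frac{y^{\alpha-1}}{(|x|+y+1)^2}\,dx\,dy.
\end{equation}
Since $0<\alpha<1$, we have
$$
\int_0^\infty\!\!\int_{\mathbb R}\frac{y^{\alpha-1}}{(|x|+y+1)^2}\,dx\,dy=
2\int_0^\infty\frac{y^{\alpha-1}}{y+1}\,dy<\infty,
$$
and the first assertion follows. If $f(0)=0$, then $F(\eps x,\eps y)\to0$
pointwise as $\eps\to0$, and the integral in \eqref{eq-final} tends to zero by
dominated convergence.
\end{proof}

The proofs of Theorem~\ref{thm-main} and Theorem~\ref{thm-bfm} are now
complete.

\section{Dini-smooth boundaries and sharpness of the exponent}
\label{s:compl}

The question whether Theorem~\ref{thm-bfm} is sharp was raised in \cite{BFM}.
The same proof shows that the H\"older condition can be relaxed to the Dini
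condition.

\begin{proposition}\label{pro-dini}
Let $\omega$ be an increasing concave function on $[0,\infty)$ with
$\omega(0)=0$ and $0<\int_0^1\omega(t)\,dt/t<\infty$. Assertion 2\textup) of
Theorem~\ref{thm-main} remains true if $|s-t|^\alpha$ in \eqref{eq-gamma} is
replaced with $\omega(|s-t|)$. In particular, $G$ is then not
$\mathcal L$-regular.
\end{proposition}

\begin{proof}
The proof of Lemma~\ref{lem-flat} now gives
$|A-A_0|\leqslant C\omega(|x|+y)$ and $|\nabla A|\leqslant C\omega(y)/y$. The
function $\omega(y)/y$ is positive, nonincreasing and integrable on $(0,r)$.
Hence \eqref{eq-green} holds, and so does the final bound in \eqref{eq-error}
with $\omega(y)/y$ in place of $y^{\alpha-1}$. Integrating in $x$ we obtain
$$
|M_\eps(f)|\leqslant C\kappa(\eps)\|f\|_{\overline G},\qquad
\kappa(\eps)=\int_0^r\frac{\omega(y)}{y}\,\frac{\eps}{y+\eps}\,dy.
$$
As $\eps\to0$, we have $\kappa(\eps)\to0$ by dominated convergence, whereas
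$$
\|M_\eps\|=\int_{-r}^r\frac{\eps\,|w(x)|}{x^2+\eps^2}\,dx\to\pi.
$$
Define $E_N$ as before, with $\kappa(\eps)$ in place of $\eps^\alpha$. These
closed sets cover $\mathcal K(G,\mathcal L)$. If $E_N$ contained a ball of
radius $s>0$, we would have $s\|M_\eps\|\leqslant2N\kappa(\eps)$ for all
$\eps\in(0,1]$, which is impossible. So $\mathcal K(G,\mathcal L)$ is of the
first category, and it differs from $C(\partial G)$ by Baire's theorem.
\end{proof}

Since $r$ may be taken arbitrarily small, the proof of
Theorem~\ref{thm-main} is local: for $0<\beta\leqslant\alpha$ no function in
$\mathcal K(G,\mathcal L)$ agrees with $|z-\zeta|^\beta$ even on a neighborhood
of $\zeta$ in $\partial G$. In this local statement the range of $\beta$
cannot be enlarged in general.

\begin{proposition}\label{pro-sharp}
Let $0<\alpha<1$. There is a Jordan domain $G$, having the origin as a
$C^{1,\alpha}$-point, such that for each $\beta>\alpha$ some function in
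$\mathcal K(G,\overline\partial{}^2)$ equals $|z|^\beta$ near the origin.
\end{proposition}

\begin{proof}
Let $H=\{\xi\colon|\xi|<d,\ \Imag\xi>0\}$, where $(1+\alpha)d^\alpha=1/2$.
Powers of $\xi\in\overline H$ are taken with $0\leqslant\arg\xi\leqslant\pi$.
The function $\varphi(\xi)=\xi(1+\xi^\alpha)$ satisfies
$|\varphi'-1|\leqslant1/2$, so it is injective on the convex set
$\overline H$. Moreover, $\varphi'$ is $\alpha$-H\"older on $[-d,d]$. Thus
$G=\varphi(H)$ is a Jordan domain and $0$ is a $C^{1,\alpha}$-point of it.

Regard $\xi=\varphi^{-1}(z)$ as a function on $\overline G$, and put
$\sigma=e^{-2\pi i\alpha}\neq1$. We have $\overline z=z$ for $\xi>0$, and
$\overline z=\xi(1+\sigma\xi^\alpha)$ for $\xi<0$. Hence the bianalytic
function
$$
h=\frac{\overline z-z}{(\sigma-1)\xi^{1+\alpha}}=O(|\xi|^{-\alpha})
$$
equals $0$ for $\xi>0$ and $1$ for $\xi<0$. The holomorphic functions
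$$
g_+=\xi^\beta(1+\xi^\alpha)^\beta,\qquad
g_-=e^{-i\pi\beta}\xi^\beta(1+\xi^\alpha)^{\beta/2}
(1+\sigma\xi^\alpha)^{\beta/2},
$$
with principal powers of the expressions in parentheses, equal $|z|^\beta$ for
$\xi>0$ and for $\xi<0$, respectively. So $f=g_++(g_--g_+)h$ is bianalytic in
$G$ and continuous on $\overline G\setminus\{0\}$. Since
$f=O(|\xi|^{\beta-\alpha})$, it extends continuously by $f(0)=0$, and
$f=|z|^\beta$ on $\varphi([-d,d])$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM}
A.~Bagapsh, K.~Fedorovskiy, M.~Mazalov, \textit{On Dirichlet problem for
second-order elliptic equations in the plane and uniform approximation
problems for solutions of such equations}, arXiv:2106.00773 (2021).

\bibitem{BFM24}
A.~Bagapsh, K.~Fedorovskiy, M.~Mazalov, \textit{On Dirichlet problem and
uniform approximation by solutions of second-order elliptic systems in
$\mathbb R^2$}, J.~Math. Anal. Appl., \textbf{531} (2024), no.~1, 127896.

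\bibitem{BMF22}
A.~O.~Bagapsh, M.~Ya.~Mazalov, K.~Yu.~Fedorovskiy, \textit{On the Dirichlet
problem for not strongly elliptic second-order equations}, Russian Math.
Surveys, \textbf{77} (2022), no.~2, 372--374.

\bibitem{Bit}
A.~V.~Bitsadze, \textit{On the uniqueness of the solution of the Dirichlet
problem for elliptic partial differential equations} (Russian), Uspekhi Mat.
Nauk, \textbf{3} (1948), no.~6, 211--212.

\bibitem{Bur}
V.~P.~Burskii, \textit{On the traces of the $L_2$-solution of a general linear
differential equation in the domain}, arXiv:2606.21612 (2026).

\bibitem{CPF}
J.~J.~Carmona, P.~V.~Paramonov, K.~Yu.~Fedorovskiy, \textit{On uniform
approximation by polyanalytic polynomials and the Dirichlet problem for
bianalytic functions}, Sb. Math., \textbf{193} (2002), no.~10, 1469--1492.

\bibitem{DFM}
G.~David, J.~Feneuil, S.~Mayboroda, \textit{Dahlberg's theorem in higher
co-dimension}, arXiv:1704.00667 (2017).

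\bibitem{KP}
C.~E.~Kenig, J.~Pipher, \textit{The Dirichlet problem for elliptic equations
with drift terms}, Publ. Mat., \textbf{45} (2001), no.~1, 199--217.

\bibitem{Maz}
M.~Ya.~Mazalov, \textit{The Dirichlet problem for polyanalytic functions},
Sb. Math., \textbf{200} (2009), no.~10, 1473--1493.

\bibitem{VV}
G.~C.~Verchota, A.~L.~Vogel, \textit{Nonsymmetric systems on nonsmooth planar
domains}, Trans. Amer. Math. Soc., \textbf{349} (1997), no.~11, 4501--4535.

\bibitem{Zai}
A.~B.~Zaitsev, \textit{Uniform approximation by polynomial solutions of
second-order elliptic equations, and the corresponding Dirichlet problem},
Proc. Steklov Inst. Math., \textbf{253} (2006), 57--70.

\end{thebibliography}
\end{document}
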